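\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\FF}{{\bf F}}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}
\newcommand{\IV}{{\rm IV}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Canonical coverings and entropy of Coble surfaces]{Canonical coverings and entropy of Coble surfaces in characteristic two}
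\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Coble surface in characteristic $2$, with its boundary contracted, is a specialization of classical Enriques surfaces with the same canonical covering and the same dual graph. When the covering is normal, we determine exactly which singularities, numbers of boundary components and supersingular $K3$ surfaces occur together. We also classify the Coble surfaces with virtually solvable automorphism group. Besides the 9 types with finite group found by Katsura and Kond\=o, there are exactly 4 families.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We work over an algebraically closed field $k$ of characteristic 2. By a {\it Coble surface} we mean a smooth projective rational surface $S$ such that $|-K_S|$ is empty and $|-2K_S|$ consists of a single divisor $B=B_1+\cdots+B_n$, a disjoint union of smooth rational curves. The {\it boundary components} $B_i$ have self-intersection $-4$. Taking a square root of the equation of $B$ gives the {\it canonical covering} $\pi:X\to S$, which is purely inseparable of degree 2.

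Katsura and Kond\=o \cite{KK} proved two main theorems on these surfaces. The first describes $X$. If $X$ is not normal, then it is rational, $n\le 4$, and the type and number of its isolated singularities are determined. If $X$ is normal, that is, if the conductrix vanishes, then $X$ has only rational double points and its minimal resolution is a supersingular $K3$ surface. In this case their theorem does not say which singularities or which $K3$ surfaces appear. Their second theorem divides the Coble surfaces with finite automorphism group into 9 types, and shows case by case that each is a specialization of classical Enriques surfaces. The corresponding classification in other characteristics is due to Kond\=o \cite{Ko2}. In this paper we strengthen both theorems.

We begin by extending the specialization statement to all Coble surfaces. Let $\bar S$ be the contraction of $B_1,\dots,B_n$. Let $\bar X$ be the surface obtained from $X$ by contracting the $(-2)$-curves lying over them.

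\begin{theorem}\label{main1}
For every Coble surface $S$ there is a flat projective family $\{Y_\lambda\}_{\lambda\in{\bf A}^1}$ with $Y_0=\bar S$ such that the following hold for all but finitely many $\lambda$.
\begin{itemize}
\item[(1)] $Y_\lambda$ is a classical Enriques surface whose canonical covering is $\bar X$.
\item[(2)] There is an isometry from the Coble--Mukai lattice $\CM(S)$ onto $\Num(Y_\lambda)$. It identifies the nef classes, the irreducible roots of $S$ with the $(-2)$-curves of $Y_\lambda$, and the genus $1$ fibrations together with their Mordell--Weil ranks.
\end{itemize}
\end{theorem}

Ekedahl, Hyland and Shepherd-Barron \cite{EHS}, Schr\"oer \cite{Sc} and Matsumoto \cite{Ma1} showed that a {\it normal} canonical covering of an Enriques surface, when inseparable, carries a pencil of vector fields and hence a family of Enriques quotients. It is observed in \cite{EHS} that the quotient degenerates when the vector field fixes a singular point. We run this idea backwards, using an explicit vector field which exists without any normality assumption. For complex Coble surfaces, Urz\'ua \cite{Ur} identified the two lattices by means of ${\bf Q}$-Gorenstein smoothings.

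The next theorem is the sharp form of \cite[Theorem 1.1 (1)]{KK}.

\begin{theorem}\label{main2}
Let $Z$ be a supersingular $K3$ surface with Artin invariant $\sigma$, let $n\geq 1$, and let $\Sigma$ be a configuration of rational double points. The following are equivalent.
\begin{itemize}
\item[(1)] There is a Coble surface with $n$ boundary components whose canonical covering is normal, has singularities $\Sigma$, and has minimal resolution $Z$.
\item[(2)] The triple $(\Sigma,n,\sigma)$ appears in Table {\rm\ref{T1}}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
$\Sigma$ & $n$ & $\sigma$\\ \hline
$(12-n)A_1$ & $2,6,10$ & $1\le\sigma\le 11-n$\\
 & $1,3,4,5,7,8,9$ & $2\le\sigma\le 11-n$\\ \hline
$(8-n)A_1+D_4^0$ & $8$ & $1\le\sigma\le 3$\\
 & $2,4,6$ & $2\le\sigma\le 10-n$\\
 & $1,3,5$ & $3\le\sigma\le 10-n$\\ \hline
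$(6-n)A_1+D_6^0$ & $6$ & $2\le\sigma\le 3$\\
 & $1,2,3,4,5$ & $3\le\sigma\le 9-n$\\ \hline
$(5-n)A_1+E_7^0$ & $5$ & $\sigma=3$\\
 & $1,2,3,4$ & $4\le\sigma\le 8-n$\\ \hline
\end{tabular}
\medskip
\caption{Normal canonical coverings of Coble surfaces}\label{T1}
\end{table}

\begin{corollary}
The surface $Z$ is birational to the canonical covering of a Coble surface with $n$ boundary components if and only if either $2\le\sigma\le 11-n$, or $\sigma=1$ and $n\in\{2,6,8,10\}$. In particular every supersingular $K3$ surface in characteristic $2$ occurs.
\end{corollary}

The first column of Table \ref{T1} follows from Theorem \ref{main1} and the known list for Enriques surfaces \cite{EHS}, \cite{Ma1}. The main point is to read off $n$ from the N\'eron--Severi lattice and to realize every lattice configuration on every $Z$. For $\sigma=1$ one may compare Kond\=o's classification \cite{Ko1} of the Enriques surfaces covered by that $K3$ surface.

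Finally we extend \cite[Theorem 1.2]{KK} from finite to virtually solvable groups. For $a,b\in k$ and $c\in k^*$, consider the relatively minimal elliptic surfaces over the $t$-line which are given birationally by
\begin{align}
& uv=y^3+y^2+ay+b,\qquad t=(u+v)^2+y, \label{eqE}\\
& y^2+xy=x^3+t(x+c). \label{eqD}
\end{align}
Let $S_{a,b}$ be the blow-up of the first at the singular points of the fiber $t=0$. Let $S'_c$ be the blow-up of the second at the singular points of the fibers $t=0$ and $t=c$. We say that $S$ has {\it zero entropy} if every automorphism acts on $\Pic(S)$ with spectral radius 1.

\begin{theorem}\label{main3}
For a Coble surface $S$ the following are equivalent.
\begin{itemize}
\item[(1)] $S$ has zero entropy.
\item[(2)] $\Aut(S)$ is virtually solvable.
\item[(3)] $\Aut(S)$ is virtually abelian.
\item[(4)] $S$ belongs to one of the $9$ types with finite automorphism group, or to one of the $4$ families in Table {\rm\ref{T2}}.
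\end{itemize}
The surfaces in Table {\rm\ref{T2}} are pairwise non-isomorphic Coble surfaces with the invariants stated there.
\end{theorem}

In Table \ref{T2}, $D_\infty$ is the infinite dihedral group, $\ZZ/2\ZZ$ acts on $\ZZ^2$ by $-1$, and the last column gives the number of moduli.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|c|c|c|}\hline
Surface & Type & Singular fibers & $n$ & $\Aut(S)$ & dim\\ \hline
$S_{a,b}$, $b\ne0,a$ & $\tilde E_6$ & $(2\IV^*,\I_1,\I_1,\I_1,\I_1)$ & 1 & $\ZZ^2\rtimes\ZZ/2\ZZ$ & 2\\
$S_{a,a}$, $a\ne0,1$ & $\tilde E_6$ & $(2\IV^*,\I_2,\I_1,\I_1)$ & 1 & $D_\infty$ & 1\\
$S_{a,0}$, $a\ne0$ & $\tilde E_6$ & $(2\IV^*,\I_2,\I_1,\I_1)$ & 2 & $D_\infty$ & 1\\
$S'_c$, $c\ne0$ & $\tilde D_6\oplus\tilde A_1$ & $(\III^*,\I_1,\I_1)$ & 2 & $D_\infty\times\ZZ/2\ZZ$ & 1\\ \hline
\end{tabular}
\medskip
\caption{Coble surfaces of zero entropy with infinite automorphism group}\label{T2}
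\end{table}

The proof uses Theorem \ref{main1} to obtain the possible dual graphs from the classification of Enriques surfaces of zero entropy by Martin, Mezzedimi and Veniani \cite{MMV}. We then find all Coble surfaces carrying these graphs.

Section \ref{sec2} collects the known results that we need and two local lemmas. Theorem \ref{main1} is proved in Section \ref{sec3}. In Section \ref{sec4} we derive the restrictions in Table \ref{T1}, and in Section \ref{sec5} we realize all its entries. Section \ref{sec6} contains the proof of Theorem \ref{main3}.

\section{Preliminaries}\label{sec2}

Root lattices are negative definite, and $E_{10}=U\oplus E_8$. A {\it node} of a surface is a singular point of type $A_1$.

\subsection{Vector fields and double points}

A vector field $\delta$ on a surface $W$ {\it fixes} a point $q$ if $\delta(\OO_q)\subset\mm_q$. If $\delta^2=\delta$, then $\OO_W$ is the direct sum of the eigenspaces for $0$ and $1$, whose elements we call {\it even} and {\it odd}. The even functions define the quotient $\rho:W\to V=W^\delta$. At a point which is not fixed there is an odd unit, and so $\rho$ is flat of degree 2 there.

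Suppose that $W$ is integral and projective with $\omega_W\cong\OO_W$, that $V$ is smooth, and that the odd part $M$ is invertible. Then $\omega_W\cong\rho^*(\omega_V\otimes M^{-1})$, and $H^0(\omega_W)=H^0(\omega_V\otimes M^{-1})\oplus H^0(\omega_V)$. Hence, with $\equiv$ denoting numerical equivalence,
\begin{equation}\label{can}
\omega_V\equiv M,\qquad\text{and}\qquad \omega_V\cong M\ \text{ if } p_g(V)=0 .
\end{equation}

The rational double points $A_1$, $D_4^0$, $D_6^0$, $E_7^0$ have the formal equations
\begin{equation}\label{rdp}
z^2=f(x,y),\qquad f=xy,\quad x^2y+xy^2,\quad x^2y+xy^3,\quad x^3+xy^3 .
\end{equation}
Since $f_x,f_y$ is a regular sequence, the module of derivations is free with basis
\begin{equation}\label{basis}
\partial_z,\qquad \theta=f_y\partial_x+f_x\partial_y .
\end{equation}
The derivation $a\theta+b\partial_z$ fixes the singular point if and only if $b\in\mm$. The next lemma is known (see \cite[\S3]{Ma1}), and the one after it is close to the computations in \cite{Ma2}.

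\begin{lemma}\label{smooth}
Assume that $\delta^2=\delta$ and that $\delta$ does not fix $q$. If $q$ is smooth or of type \eqref{rdp}, then $W^\delta$ is smooth at $\rho(q)$.
\end{lemma}

\begin{proof}
For smooth $q$ this follows from flatness. Otherwise pass to completions, and let $\mathfrak n$ be the maximal ideal at $\rho(q)$. The ideal $\{g\in\mm : \delta g\in\mm\}$ contains both $\mathfrak n\OO_q$ and $(x,y)$, and all three ideals have colength 2. Thus $\mathfrak n\OO_q=(x,y)$. By flatness $\mathfrak n$ has two generators.
\end{proof}

\begin{lemma}\label{socle}
Let $W$ be a normal projective surface with $\omega_W\cong\OO_W$, and let $q\in W$ be of type \eqref{rdp}.
\begin{itemize}
\item[(1)] The class $[z/xy]\in H^2_q(\OO_W)$ has non-zero image in $H^2(W,\OO_W)$.
\item[(2)] The kernel of the Frobenius map $F$ on $H^2_q(\OO_W)$ is zero if $q$ is a node, and is spanned by $[z/xy]$ otherwise.
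\end{itemize}
\end{lemma}

\begin{proof}
We have $H^2_q(\OO_W)=\mathcal H\oplus z\mathcal H$, where $\mathcal H$ has the basis $x^{-i}y^{-j}$ $(i,j\ge1)$. The class $[z/xy]$ spans the socle ${\rm Ext}^2(k(q),\OO_W)$. The map from the socle to $H^2(W,\OO_W)$ is Serre dual to $H^0(\OO_W)\to k(q)$. This proves (1).

Write $f=xf_1^2+yf_2^2+xyf_3^2$. For $\xi,\zeta\in\mathcal H$ we have
$$F(\xi+z\zeta)=F(\xi)+xF(f_1\zeta)+yF(f_2\zeta)+xyF(f_3\zeta).$$
Comparing the parities of exponents, we see that this vanishes exactly when $\xi=0$ and $(f_1,f_2,f_3)\zeta=0$. The ideal $(f_1,f_2,f_3)$ is the unit ideal for a node and is $(x,y)$ in the other three cases.
\end{proof}

\subsection{Coble surfaces}

A Coble surface $S$ has Picard number $10+n$. The lattice $\CM(S)$ is the orthogonal complement of $B_1,\dots,B_n$ in $\Pic(S)+\sum\frac12\ZZ B_i$. By the {\it irreducible roots} we mean the classes of $(-2)$-curves and the classes $2E+\frac12(B_i+B_j)$, where $E$ is a $(-1)$-curve meeting two distinct components $B_i,B_j$. They are the vertices of the {\it dual graph} of $S$. A genus 1 fibration is {\it extremal} if the Mordell--Weil group of its Jacobian is finite.

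\begin{proposition}[{\cite[Chapter 9]{DK}, \cite[\S\S2.3, 2.4, Theorem 3.1, Lemma 5.1]{KK}}]\label{coble}
Let $S$ be a Coble surface.
\begin{itemize}
\item[(1)] We have $\pi_*\OO_X=\OO_S\oplus\omega_S$, $\omega_X\cong\OO_X$ and $H^1(X,\OO_X)=0$.
\item[(2)] Genus $1$ fibrations on $S$ correspond to primitive nef isotropic classes in $\CM(S)$. Their Mordell--Weil groups act faithfully on $S$.
\item[(3)] Each genus $1$ fibration is obtained by blowing up singular points, including infinitely near ones, either in one reduced fiber of a Halphen surface of index $2$, or in two reduced fibers of a Jacobian fibration. A blown-up fiber of type $\I_r$, $\II$, $\III$, $\IV$ contains $r,1,2,4$ boundary components respectively, and these are its components of odd multiplicity.
\item[(4)] A connected subgraph of the dual graph which has only simple edges and contains $D_4$ consists of $(-2)$-curves.
\item[(5)] If the reflections in the irreducible roots generate a subgroup of finite index in ${\rm O}(\CM(S))$, then $\Aut(S)$ is finite.
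\end{itemize}
\end{proposition}

\subsection{$K3$ surfaces and Enriques surfaces}

A $K3$ surface is {\it supersingular} if its Picard number is 22. It then has infinite height, and in particular the Cartier operator kills its 2-form.

\begin{proposition}\label{K3}
Let $Z$ be a supersingular $K3$ surface with Artin invariant $\sigma$.
\begin{itemize}
\item[(1)] {\rm(\cite{RS})} We have $1\le\sigma\le10$. The lattice $\NS(Z)$ is the unique even lattice $N=N_\sigma$ of signature $(1,21)$ such that $N^*/N\cong(\ZZ/2\ZZ)^{2\sigma}$ and $x^2\in\ZZ$ for all $x\in N^*$.
\item[(2)] {\rm(\cite{RS}, \cite[Chapter 4]{CDL})} The reducible fibers of a quasi-elliptic fibration on $Z$ are of type $\III$, $\I_{2r}^*$, $\III^*$ or $\II^*$, and their root lattices have total rank $20$.
\item[(3)] {\rm(\cite[Theorem 1.2]{Ma2})} Configurations $D_4,D_6,E_7$ of $(-2)$-curves on $Z$ contract to singular points of type $D_4^0,D_6^0,E_7^0$.
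\end{itemize}
\end{proposition}

\begin{proposition}[{\cite{EHS}, \cite[Theorem 1.2, Corollary 1.6]{Ma1}}]\label{list}
If the canonical covering of a classical Enriques surface is normal, then its tangent sheaf is free, its minimal resolution is a $K3$ surface, and its singularities are
$$12A_1,\quad 8A_1+D_4^0,\quad 6A_1+D_6^0\quad\text{or}\quad 5A_1+E_7^0 .$$
All four configurations occur.
\end{proposition}

We shall need the following two graphs, named as in \cite{MMV}.
\begin{itemize}
\item {\it Type $\tilde E_6$.} It consists of three chains $C_0,C_i,C_i',N_i$ $(i=1,2,3)$ with the common end $C_0$.
\item {\it Type $\tilde D_6\oplus\tilde A_1$.} It consists of a chain $C_1,\dots,C_7$, vertices $C_2',C_4',C_6'$ joined to $C_2,C_4,C_6$ respectively, and a vertex $\alpha$ joined to $C_7$ by a double edge.
\end{itemize}

\begin{proposition}[{\cite{KKM}, \cite[Theorem 1.1, Propositions 2.7, 2.8]{MMV}}]\label{MMV}
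Let $Y$ be a classical Enriques surface in characteristic $2$.
\begin{itemize}
\item[(1)] If all genus $1$ fibrations on $Y$ are extremal, then the reflections in $(-2)$-curves generate a subgroup of finite index in ${\rm O}(\Num(Y))$.
\item[(2)] Suppose that $Y$ has a non-extremal fibration. Then it has only one if and only if $Y$ contains $(-2)$-curves forming one of the two graphs above.
\end{itemize}
\end{proposition}

The third graph of \cite{MMV}, of type $\tilde A_7$, contains a multiplicative half-fiber. It therefore does not occur on $Y$ \cite[Lemma 2.1]{MMV}.

\section{The canonical covering and its Enriques quotients}\label{sec3}

In this section $X$ need not be normal.

\subsection{A second vector field}

Let $x,y$ be local coordinates on $S$, and write the section of $\omega_S^{-2}$ defining $B$ as $h(\partial_x\wedge\partial_y)^{\otimes2}$. Then $X$ is given by $z^2=h$ in the total space of $\omega_S^{-1}$. It is integral, and it is smooth along the curves $\Theta_i$ defined by $z=0$. We have $\Theta_i\cong B_i$, $\pi^*B_i=2\Theta_i$ and $\Theta_i^2=-2$.

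The surface $\bar S$ is projective because its singularities are rational. The Stein factorization $X\to\bar X\to\bar S$ contracts $\Theta_i$ to a node $p_i$. Thus $\omega_{\bar X}\cong\OO_{\bar X}$ and $H^1(\OO_{\bar X})=0$. The vector field $\delta=z\partial_z$ satisfies $\delta^2=\delta$. It descends to $\bar X$, where it fixes exactly $p_1,\dots,p_n$ and has quotient $\bar S$.

A change of coordinates with Jacobian $J$ replaces $z,h$ by $Jz,J^2h$. Hence the form $dx\wedge dy\wedge dz/(z^2-h)$ is globally defined. Its residue
$$\omega=\frac{dy\wedge dz}{h_x}=\frac{dx\wedge dz}{h_y}$$
generates $\omega_X$ and $\omega_{\bar X}$.

\begin{proposition}\label{field}
The local expressions
\begin{equation}\label{dprime}
\delta'=\frac{h_y\partial_x+h_x\partial_y}{z}+h_{xy}\partial_z
\end{equation}
define a regular vector field on $\bar X$. It satisfies
$$\omega(\delta,\delta')=1,\qquad[\delta,\delta']=\delta',\qquad\delta'^2=0,$$
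and it fixes none of $p_1,\dots,p_n$.
\end{proposition}

\begin{proof}
The expression \eqref{dprime} kills $z^2-h$, so it is a derivation of $k(X)$. The first two identities are immediate. Since $\partial_x^2=\partial_y^2=0$, we have
$$\delta'^2(x)=\delta'(h_y/z)=\frac{h_yh_{xy}}{z^2}+\frac{h_yh_{xy}}{z^2}=0 .$$
Similarly $\delta'^2(y)=0$ and $\delta'^2(z)=\delta'(h_{xy})=0$.

Every rational vector field $\eta$ with $\omega(\delta,\eta)=1$ has the form $\delta'+g\delta$, and then $\eta^2\equiv g\delta'$ modulo $k(X)\delta$. So $\delta'$ is the only such field with square zero. It is therefore independent of the coordinates. It is regular where $z\ne0$, and it extends over $p_i$ because $\bar X$ is normal there.

Near $p_i$ the tangent sheaf is locally free and $\omega$ trivializes its determinant. Thus $\delta,\delta'$ is a basis. By \eqref{basis} these two fields cannot both fix $p_i$.
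\end{proof}

Put $\delta_\lambda=\delta+\lambda\delta'$. Then $\delta_\lambda^2=\delta^2+\lambda[\delta,\delta']+\lambda^2\delta'^2=\delta_\lambda$. Regarding $\lambda$ as a variable, let $\mathcal Y$ be the quotient of $\bar X\times{\bf A}^1$ by $\delta_\lambda$. Its structure sheaf is a direct summand of that of $\bar X\times{\bf A}^1$. Hence $\mathcal Y\to{\bf A}^1$ is flat, with fibers $Y_\lambda=\bar X^{\delta_\lambda}$. It is projective, since $\mathcal Y$ is finite over the product of the Frobenius twist of $\bar X$ with ${\bf A}^1$.

\begin{proof}[Proof of Theorem {\rm\ref{main1} (1)}]
Choose an open set $W\subset\bar X$ containing $p_1,\dots,p_n$ and no other singular point. For $\lambda\neq0$, Proposition \ref{field} shows that $\delta_\lambda$ fixes no point of $W$. By Lemma \ref{smooth} the image of $W$ in $Y_\lambda$ is smooth.

Consider the pairs $(q,\lambda)$ with $q\notin W$ such that $\delta_\lambda$ fixes $q$ or $Y_\lambda$ is singular at the image of $q$. They form a closed set which does not meet the fiber $\lambda=0$. By properness its image in ${\bf A}^1$ is finite.

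So for all but finitely many $\lambda$ the surface $Y=Y_\lambda$ is smooth and $\rho:\bar X\to Y$ is a $\mu_2$-torsor. We have $\rho_*\OO_{\bar X}=\OO_Y\oplus M$ with $M^2\cong\OO_Y$. It follows that $H^1(\OO_Y)=0$ and $2\chi(\OO_Y)=\chi(\OO_{\bar X})=2$, whence $p_g(Y)=0$. By \eqref{can}, $\omega_Y\cong M$. Thus $Y$ is a classical Enriques surface and $\rho$ is its canonical covering.
\end{proof}

\subsection{Comparison of the lattices}

We keep the notation $\rho:\bar X\to Y$.

\begin{lemma}\label{pic}
We have $\Pic(X)=\pi^*\Pic(S)+\sum\ZZ\Theta_i$ and $\Pic(\bar X)=\rho^*\Pic(Y)$.
\end{lemma}

\begin{proof}
Let $L\in\Pic(X)$ have transition functions $g_{\alpha\beta}$. Since $H^1(\OO_X)=0$, the cocycle $\delta(g_{\alpha\beta})/g_{\alpha\beta}$ is a coboundary. So there is an additive map $\nabla:L\to L$ with $\nabla(gs)=\delta(g)s+g\nabla(s)$. The map $\nabla^2-\nabla$ is $\OO_X$-linear, hence a constant. Adding a suitable constant to $\nabla$, we obtain $\nabla^2=\nabla$. Then $L$ has an even or an odd generator at each point.

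Along $\Theta_i$ the parity of a generator is constant, and tensoring with $\OO_X(-\Theta_i)$ reverses it. Elsewhere we can change the parity by multiplying by $z$. So after twisting by some of the $\Theta_i$, the sheaf $L$ has an even generator everywhere. It is then the pull-back of its even part. The same argument applies to $\delta_\lambda$ on $\bar X$, which has no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main1} (2)}]
The group $\Pic(\bar X)$ consists of the classes in $\Pic(X)$ orthogonal to all $\Theta_i=\frac12\pi^*B_i$. By Lemma \ref{pic}, pull-back gives isometries
\begin{equation}\label{iso}
\CM(S)(2)\cong\Num(\bar X)\cong\Num(Y)(2)\cong E_{10}(2).
\end{equation}
Let $\phi:\CM(S)\to\Num(Y)$ be the resulting isometry. The maps $\bar X\to\bar S$ and $\bar X\to Y$ are finite homeomorphisms. So $\phi$ preserves nefness, and the irreducible curves $C\ne B_i$ on $S$ correspond bijectively to the irreducible curves on $Y$. Moreover $\phi$ sends
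$$\bar C=C+\tfrac14\textstyle\sum(C\cdot B_i)B_i$$
to a positive multiple of the corresponding curve.

We have $\bar C^2=C^2+\frac14\sum(C\cdot B_i)^2$. By adjunction, this is negative exactly when $C$ is a $(-2)$-curve or a $(-1)$-curve meeting two distinct boundary components. Therefore $\phi$ maps the irreducible roots bijectively onto the $(-2)$-curves of $Y$.

On both surfaces, genus 1 fibrations correspond to primitive nef isotropic classes. The homeomorphism between $\bar S$ and $Y$ matches the fibers of corresponding fibrations. By the Shioda--Tate formula both Mordell--Weil ranks equal $8-\sum_v(m_v-1)$, where $m_v$ is the number of components of the fiber of $\bar S$ over $v$.
\end{proof}

\section{Possible singularities and Artin invariants}\label{sec4}

\subsection{The lattice of exceptional curves}

Assume now that $X$ is normal, and let $Z$ be its minimal resolution. By Theorem \ref{main1} and Proposition \ref{list}, the exceptional curves of $Z\to\bar X$ span one of the four lattices $R$ below. Here $m$ is the number of nodes of $\bar X$, and the last three rows define notation for later use.
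$$
\begin{array}{c|cccc}
R & A_1^{12} & A_1^8\oplus D_4 & A_1^6\oplus D_6 & A_1^5\oplus E_7\\ \hline
m & 12 & 8 & 6 & 5\\
r & 12 & 8 & 8 & 6\\
\cT & 0 & D_4^*/D_4 & 0 & 0\\
\epsilon & 0 & 1 & 2 & 3
\end{array}
$$
Let $p_1,\dots,p_m$ be the nodes and $\Theta_1,\dots,\Theta_m$ the curves over them, the first $n$ being as before. The singularities of $X$ are those of $\bar X$ other than $p_1,\dots,p_n$. By \eqref{iso} we have $R^\perp=\Pic(\bar X)\cong E_{10}(2)$. In particular $Z$ is supersingular.

The discriminant group of $R$ has an orthogonal decomposition
$$R^*/R=\FF_2^r\oplus\cT ,\qquad \dim R^*/R=12-2\epsilon .$$
The first summand has an orthogonal basis $e_1,\dots,e_r$, where $e_i=\frac12\Theta_i$ for $i\le m$ and the remaining $e_i$ come from $D_6$ or $E_7$. The discriminant form $q$, with values in ${\bf Q}/2\ZZ$, is $-\frac12$ on the former, $-\frac32$ on the latter, and integral on $\cT$. Put $w=e_1+\cdots+e_r$. Then $q(w)=0$, and $q(x)$ is integral if and only if $x\in w^\perp$. Thus $w^\perp/w$ is a non-degenerate quadratic space over $\FF_2$ of dimension $10-2\epsilon$.

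Let $\bar R$ be the overlattice of $R$ defined by $w$. The vectors in the coset $w$ have square at most $-4$, so $\bar R$ and $R$ have the same roots. We call an embedding $R\subset N_\sigma$ {\it admissible} if $R^\perp\cong E_{10}(2)$ and the primitive closure of $R$ is $\bar R$. We write $\Lambda=R^\perp$. Note that $\Lambda$ has no roots and that all vectors of $\Lambda^*=\frac12\Lambda$ have integral square.

\begin{lemma}\label{adm}
The embedding $R\subset N=\NS(Z)$ is admissible.
\end{lemma}

\begin{proof}
Squares in $N^*$ and in $\Lambda^*$ are integral. So the projection of $N^*$ to $R^*/R$ lies in $w^\perp$, which means that $\bar R\subset N$.

Let $X^\circ$ be the smooth locus of $\bar X$. It remains to show that $\Pic(X^\circ)=N/R$ has at most one element of order 2. The 2-torsion of this group embeds in the group of regular logarithmic 1-forms on $X^\circ$. Since $\delta,\delta'$ trivialize the tangent sheaf, $H^0(X^\circ,\Omega^1)$ has dimension 2. Since $[\delta,\delta']\neq0$, the closed forms form a proper subspace. Logarithmic forms are closed and fixed by the Cartier operator, so at most one of them is non-zero.
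\end{proof}

For an admissible embedding, let $\cC\subset R^*/R$ be the image of $N_\sigma$ under the orthogonal projection. The next proposition recovers the boundary from $\cC$.

\begin{proposition}\label{boundary}
For $2\le j\le m$, we have $j\le n$ if and only if $e_1+e_j\in\cC$.
\end{proposition}

\begin{proof}
Suppose that $\sum_{i\in J}B_i\sim2L$ for a non-empty proper subset $J\subset\{1,\dots,n\}$. As $\Pic(X)\subset\Pic(Z)$ has no torsion, we get $\pi^*L\sim\sum_{i\in J}\Theta_i$. By Proposition \ref{coble} (1), $L$ or $L+K_S$ is then effective. This is impossible, because the only member of $|2L|$ is reduced and $2(L+K_S)\sim-\sum_{i\notin J}B_i$.

So $\sum B_i$ is the only relation among the $B_i$ in $\Pic(S)/2\Pic(S)$. The lattice $\Pic(S)$ is unimodular. Hence for $j\le n$ there is a class $L$ such that $L\cdot B_i$ is odd exactly for $i=1,j$. Since $\pi^*L\cdot\Theta_i=L\cdot B_i$, its pull-back to $Z$ has image $e_1+e_j$.

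Conversely, suppose that $j>n$ and $e_1+e_j\in\cC$. A class with this image gives an invertible sheaf $L$ on $X\setminus\{p_j\}$ which is non-trivial on the punctured spectrum of $\hat\OO_{p_j}=k[[x,y,z]]/(z^2-xy)$. Applying $g\mapsto\delta(g)/g$ to the transition functions of $L$, we get a class in $H^1(X\setminus\{p_j\},\OO_X)$.

We compute its image in $H^2_{p_j}(\OO_X)$. On the punctured spectrum, covered by $x\ne0$ and $y\neq0$, the sheaf $L$ is given by the transition function $z/x$. Write $\delta=a\theta+b\partial_z$. Here $b$ is a unit, since $\delta$ does not fix $p_j$. Then
$$\frac{\delta(z/x)}{z/x}=a+b\,\frac{z}{xy},$$
so the image is a non-zero multiple of $[z/xy]$. By Lemma \ref{socle} (1), this contradicts the exactness of $H^1(X\setminus\{p_j\},\OO_X)\to H^2_{p_j}(\OO_X)\to H^2(X,\OO_X)$.
\end{proof}

\subsection{Admissible embeddings}

For any admissible embedding put
$$\nu=1+\#\{j : 2\le j\le m,\ e_1+e_j\in\cC\}.$$

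\begin{proposition}\label{lattice}
An admissible embedding $R\subset N_\sigma$ with $\nu=n$ exists if and only if $(n,\sigma)$ appears in the block of Table {\rm\ref{T1}} corresponding to $R$.
\end{proposition}

\begin{proof}
For an admissible embedding we have $w\in\cC\subset w^\perp$. Hence $\cC^\perp=\cP\oplus\langle w\rangle$, where $\cP\subset w^\perp$ consists of the elements of $\cC^\perp$ with first coordinate zero. The index of $\Lambda\oplus R$ in $N_\sigma$ is $|\cC|$, so $2\sigma=22-2\epsilon-2\dim\cC$. We obtain
\begin{equation}\label{count}
\sigma=\dim\cP+\epsilon,\qquad \nu=\#\{j\le m : \text{the $j$-th coordinate vanishes on }\cP\}.
\end{equation}

Conversely, take a subspace $\cP\subset w^\perp$ on which the first coordinate vanishes, and put $\cC=(\cP+\langle w\rangle)^\perp$. It comes from an admissible embedding if and only if there is an injective isometry
\begin{equation}\label{glue}
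\cC/w\longrightarrow\Lambda^*/\Lambda ,\qquad\Lambda=E_{10}(2).
\end{equation}
Indeed, the graph of such a map defines an even overlattice of $\Lambda\oplus\bar R$ in which both summands are primitive. This overlattice is 2-elementary and squares in its dual are integral, so it is some $N_\sigma$ by Proposition \ref{K3} (1). Here we use that there is no even unimodular lattice of signature $(1,21)$.

If $\epsilon\ge1$, then \eqref{glue} always exists. For $w^\perp/w$ has dimension at most 8, and so it embeds in every non-degenerate quadratic space of dimension 10.

Let $\epsilon=0$. Then $w^\perp/w$ is not isometric to $\Lambda^*/\Lambda$, again because there is no even unimodular lattice of signature $(1,21)$. So $\cP\neq0$. Nor can $\cP$ be spanned by a vector $v$ with $q(v)=0$. Otherwise \eqref{glue} would map $v^\perp$ onto $v'^\perp$ for an isotropic vector $v'$, and $v^\perp/v\cong v'^\perp/v'$ would force the two spaces to be isometric. On the other hand, suppose that $\cP$ contains a vector $v$ with $q(v)=1$, that is, of weight $2$ modulo $4$. Then \eqref{glue} exists. For $\cC/w$ lies in $v^\perp$, which is the unique non-singular quadratic space of dimension 9 over $\FF_2$, and this space embeds in $\Lambda^*/\Lambda$.

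It remains to find the possible values of $d=\dim\cP$ for $\nu=n$. We may assume that the coordinates counted in \eqref{count} are the first $n$. Then $\cP$ lies in the direct sum of $\cT$ and the space of vectors of even weight supported on the last $r-n$ coordinates. Hence
$$d\le\max(r-n-1,0)+\dim\cT.$$
The remaining requirement is that none of the coordinates $n+1,\dots,m$ vanishes on $\cP$. This requirement, and the existence of \eqref{glue}, persist when $\cP$ is enlarged. So it suffices to find the least possible $d$. Leaving \eqref{glue} aside for the moment, we have the following cases.
\begin{itemize}
\item If $n=m$, the least value is $0$.
\item If $n<m<r$, it is $1$, since the last coordinate can correct the parity.
\item If $n<m=r$ and $m-n$ is even, it is $1$.
\item If $m=r$ and $m-n\ge3$ is odd, it is $2$. It is attained by vectors of weights $2$ and $m-n-1$.
\item If $m=r$ and $m-n=1$, no $\cP$ exists.
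\end{itemize}
For $\epsilon=0$, the condition \eqref{glue} excludes $n=12$. It also raises the least value to 2 for $n=4,8$, where we adjoin a vector of weight 2. It changes nothing else. Since $\sigma=d+\epsilon$, we get Table \ref{T1}.
\end{proof}

Lemma \ref{adm} and Propositions \ref{boundary} and \ref{lattice} prove the implication $(1)\Rightarrow(2)$ of Theorem \ref{main2}.

\section{Existence}\label{sec5}

Let $Z$ be any supersingular $K3$ surface with an admissible embedding $R\subset\NS(Z)$. Choose $H\in\Lambda$ with $H^2>0$ such that every root orthogonal to $H$ lies in $R$. After applying reflections and a sign, we may assume that $H$ is nef. The $(-2)$-curves orthogonal to $H$ then form a basis of $R$. Let $\mu:Z\to\bar X$ be their contraction, and let $p_1$ be the node corresponding to $e_1$. By Proposition \ref{K3} (3), all singular points of $\bar X$ are of type \eqref{rdp}. In particular the tangent sheaf $T$ of $\bar X$ is locally free with trivial determinant.

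\subsection{The tangent sheaf}

The results of this subsection are closely related to the period map of \cite{EHS}. We give direct proofs which do not use periods.

\begin{lemma}\label{two}
The surface $\bar X$ has two distinct elliptic fibrations.
\end{lemma}

\begin{proof}
Let $G$ be the image of $\NS(Z)$ in $\Lambda^*/\Lambda$. It is isomorphic to $\cC/w$, which has dimension at most 9. So $G$ is a proper subspace.

Let $f\in\Lambda$ be primitive and isotropic with $f\cdot H>0$. If $f$ is not nef, take a $(-2)$-curve $C$ with $f\cdot C<0$, and let $c\in\Lambda^*$ be its projection. Since $c\cdot H>0$ and $c\cdot f<0$, we have $c^2<0$. Since $C\notin\Lambda$, we have $c^2>-2$. Thus $c^2=-1$. The reflection $x\mapsto x+2(x\cdot c)c$ preserves $\Lambda$, lowers the positive integer $f\cdot H$, and does not change $f/2$ modulo $G$. Repeating this step, we reach a nef class.

The classes $f/2$ are not all congruent modulo $G$. To see this, identify $\Lambda^*/\Lambda$ with $E_{10}/2E_{10}$. Consider the standard isotropic basis $e,e'$ of $U$ and the isotropic vectors $e+e'+v$, where $v$ is a root of $E_8$. If these were all congruent, then every root $v$ would be congruent to $e$. A root of $E_8$ is a sum of two roots, so $e\equiv0$, and $G$ would be the whole space.

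We thus get two distinct primitive nef isotropic classes in $\Lambda$. Each such class $f$ defines a genus 1 fibration of $Z$ which factors through $\bar X$. Suppose that it is quasi-elliptic. By Proposition \ref{K3} (2), the Weyl group of $f^\perp/\ZZ f$ contains $-1$. The Weyl group of $R$ contains an element acting as $-1$ on $R$. The product of these two elements is non-trivial and fixes $R$ pointwise. The pointwise stabilizer of $R$ is generated by reflections \cite[Theorem 1.12]{Hu}, so some root is orthogonal to $R$. This is impossible, as $\Lambda$ has no roots.
\end{proof}

\begin{proposition}\label{free}
The sheaf $T$ is free, and the Lie algebra $\mathfrak g=H^0(\bar X,T)$ is not abelian.
\end{proposition}

\begin{proof}
The difference $\chi(T)-\chi(T_Z)$ is the sum of the lengths of $T/\mu_*T_Z$ and $R^1\mu_*T_Z$. So $\chi(T)$ depends only on the formal types of the singular points. Comparing with a surface from Proposition \ref{list}, we get $\chi(T)=4$. Since $T$ is self-dual, Serre duality gives $h^0(T)=h^2(T)$. Hence $h^0(T)\ge2$.

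Let $\eta_1,\eta_2\in\mathfrak g$ be linearly independent, and suppose that $\eta_1=g\eta_2$ for a rational function $g$. On a general fiber $E$ of an elliptic fibration, $T|_E$ is an extension of $\OO_E$ by $\OO_E$. Its non-zero sections have no zeros, so $g|_E$ is constant. By Lemma \ref{two}, $g$ is constant, a contradiction. Therefore $\eta_1\wedge\eta_2$ is a non-zero section of $\det T\cong\OO_{\bar X}$, and $T$ is free.

Suppose that $\mathfrak g$ is abelian. Then the dual 1-forms $\beta_1,\beta_2$ on the smooth locus $X^\circ$ are closed. The Cartier operator ${\bf c}$ satisfies ${\bf c}\beta_1\wedge{\bf c}\beta_2={\bf c}(\beta_1\wedge\beta_2)=0$, because $Z$ is supersingular. As $\beta_1,\beta_2$ span $H^0(X^\circ,\Omega^1)$, some non-zero 1-form is killed by ${\bf c}$ and so is locally exact. It gives a non-zero element killed by Frobenius in
$$H^1(X^\circ,\OO)=\ker\Bigl(\bigoplus_qH^2_q(\OO_{\bar X})\to H^2(\bar X,\OO_{\bar X})\Bigr).$$
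At most one singular point $q$ is not a node, so this contradicts Lemma \ref{socle}.
\end{proof}

\subsection{The Coble quotient}

By \eqref{basis}, the elements of $\mathfrak g$ fixing $p_1$ form a line. Let $\delta$ span it. Then $\delta^2$ also fixes $p_1$, so it is a multiple of $\delta$. At $p_1$ we have $\delta=a\theta+b\partial_z$ with $a$ a unit, and $\delta(x)=ax$. Thus $\delta^2\neq0$, and we may assume that $\delta^2=\delta$. Now ${\rm ad}\,\delta$ is a non-zero idempotent on $\mathfrak g$. So there is a basis $\delta,\delta'$ with $[\delta,\delta']=\delta'$.

\begin{lemma}\label{fixed}
Every fixed point $q$ of $\delta$ is a node, and $\mm_q$ is generated by odd elements.
\end{lemma}

\begin{proof}
Since $\delta$ is part of a basis of $T$, it fixes only singular points. Choose a minimal set of generators of $\mm=\mm_q$ consisting of even and odd elements. The odd ones define the fixed locus, so there are at least two of them. In other words, the idempotent induced by $\delta$ on $\mm/\mm^2$ has rank at least 2. If $q$ were not a node, then $\delta x,\delta y\in\mm^2$ by \eqref{basis}, a contradiction.

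So $q$ is a node, and $\delta=a\theta+b\partial_z$ with $a$ a unit. Hence $\delta$ acts invertibly on the span of $x,y$ in $\mm/\mm^2$. This span is the kernel of the non-zero linear form $g\mapsto(\delta'g)(q)$. The form is invariant under $\delta$, because $[\delta,\delta']=\delta'$. Therefore the idempotent is invertible, so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main2}}, $(2)\Rightarrow(1)$]
By Proposition \ref{lattice} we can choose the admissible embedding with the required $R$ and with $\nu=n$. Let $X\to\bar X$ be the blow-up of the fixed points of $\delta$, with exceptional divisor $\Theta$. The field $\delta$ lifts to $X$. Let $\pi:X\to S=X^\delta$ be the quotient.

By Lemma \ref{fixed}, $\Theta$ has odd local equations and every odd function vanishes on $\Theta$. So the odd part $M$ of $\pi_*\OO_X$ is invertible, and $\pi$ is flat. By flatness and Lemma \ref{smooth}, $S$ is smooth. Multiplication identifies $M^2$ with $\OO_S(-B)$, where $B\cong\Theta$ and $\pi^*B=2\Theta$. Thus $B$ is a non-empty disjoint union of smooth rational curves of self-intersection $-4$.

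By \eqref{can} we have $2K_S\equiv-B$. So all plurigenera of $S$ vanish, and $\omega_S\cong M$. Also $H^1(\OO_S)\subset H^1(\OO_X)=0$, so $S$ is rational by Castelnuovo's criterion. We have $|-2K_S|=\{B\}$, and $|-K_S|$ is empty because $B$ is reduced. Hence $S$ is a Coble surface with canonical covering $X$. The node $p_1$ gives a boundary component. By Proposition \ref{boundary}, the number of boundary components is $\nu=n$.
\end{proof}

\section{Coble surfaces of zero entropy}\label{sec6}

We first determine the Coble surfaces whose dual graph contains one of the two graphs of Section \ref{sec2}.

\begin{lemma}\label{half}
Let $F_0$ be a divisor of Kodaira type on $S$ consisting of $(-2)$-curves, and let $N$ be a $(-2)$-curve with $N\cdot F_0=1$. Then $2F_0$ is a multiple fiber of a genus $1$ fibration, and $N$ is inseparable over the base.
\end{lemma}

\begin{proof}
By Proposition \ref{coble} (2) and (3), $F_0$ or $2F_0$ is a fiber. A blown-up fiber cuts out an even divisor on $N$, because $N$ is disjoint from $B$. So the fiber is $2F_0$. A coordinate on the base with its zero and its pole at these two fibers has an even divisor on $N\cong\PP^1$. It is therefore a square on $N$.
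\end{proof}

\subsection{Type $\tilde E_6$}

Let $x_1,x_2,x_3$ be affine linear functions on ${\bf A}^2$ defining pairwise non-parallel lines, scaled so that $x_1+x_2+x_3=\kappa$ is constant. Let $c_1,c_2,c_3\in k$ and $s=c_1+c_2+c_3$. Let $C_0$ be the line at infinity of $\PP^2$. For each $i$ we blow up three times:
\begin{itemize}
\item the point of $C_0$ on the line $x_i=0$, with exceptional curve $C_i$;
\item the point $x_i=0$ of $C_i$, with exceptional curve $C_i'$;
\item the point $x_ix_j=c_i$ of $C_i'$, for either $j\ne i$, with exceptional curve $E_i$.
\end{itemize}
We call the result a {\it plane model}. On it, $F_0=3C_0+\sum(2C_i+C_i')$ is an anticanonical divisor of type $\IV^*$. If a non-constant polynomial is regular along $E_1,E_2,E_3$, then its polar divisor is nef and supported on $F_0$, and so is a multiple of $F_0$.

Along $E_1$ we have coordinates $\xi,\zeta$ with $x_2=1/\xi$ and $x_1x_2=c_1+\xi\zeta$. Put $\Pi=x_1x_2x_3$ and $Q=c_1^2x_2x_3+c_2^2x_1x_3+c_3^2x_1x_2$. Then
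$$\Pi=\frac{c_1}{\xi}+\zeta+\kappa c_1+O(\xi),\qquad Q=\frac{c_1^2}{\xi^2}+\frac{\kappa c_1^2}{\xi}+s^2c_1+O(\xi),$$
and similarly along $E_2$ and $E_3$. If $s=0$, then $\Pi+c_2x_1+c_1x_2$ is regular along all $E_i$, so $F_0$ moves in a pencil. In general the sextic
\begin{equation}\label{sextic}
t=\Pi^2+\kappa s\Pi+Q+\kappa(c_2c_3x_1+c_1c_3x_2+c_1c_2x_3)
\end{equation}
is regular along all $E_i$, and so has polar divisor $2F_0$. It satisfies
\begin{equation}\label{restr}
t|_{E_1}=\zeta^2+\kappa s\zeta+\text{constant}.
\end{equation}

\begin{lemma}\label{plane}
Suppose that the dual graph of $S$ contains the graph of type $\tilde E_6$. Then $S$ is obtained from a plane model with $\kappa=0$ and $s=1$ by blowing up the singular points of one fiber of \eqref{sextic}.
\end{lemma}

\begin{proof}
All ten vertices are $(-2)$-curves by Proposition \ref{coble} (4). By Lemma \ref{half}, the divisor $F_0=3C_0+\sum(2C_i+C_i')$ is half of a multiple fiber. Let $H$ be the relatively minimal model, so that $-K_H\sim F_0$. Let $E_1\subset H$ be the image of $N_1$. Since $K_S\cdot N_1=0$ and $K_H\cdot E_1=-1$, the curve $E_1$ passes once through one center of $S\to H$. So it is a $(-1)$-curve.

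Contract $E_1,C_1',C_1$. The new surface has Picard number 7, and $C_2+2C_0+C_3$ is a fiber of a ruling on it. Some other fiber contains a $(-1)$-curve $E_2$. This curve has degree 1 on the anticanonical divisor, so it meets only one component, which we may take to be $C_2'$. Contract $E_2,C_2',C_2$. The resulting surface has Picard number 4, and so contains a $(-1)$-curve $E_3$. For the same reason $E_3$ meets only $C_3'$. Contracting $E_3,C_3',C_3$, we reach $\PP^2$, and $C_0$ becomes a line.

Thus $H$ is a plane model. Since $F_0$ does not move, $s\neq0$, and after scaling the $x_i$ we have $s=1$. The curve $E_1$ is inseparable over the base by Lemma \ref{half}. So $\kappa=0$ by \eqref{restr}.
\end{proof}

Assume now that $\kappa=0$ and $s=1$. Put $y=x_1x_2$, $u=x_1(y+c_2)$ and $v=x_2(y+c_1)$. These functions generate the function field, and
\begin{equation}\label{cubic}
uv=y(y+c_1)(y+c_2),\qquad t=(u+v)^2+y .
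\end{equation}
Translate $y$ and $t$ by a constant $\gamma_0$, and put $\gamma_i=c_i+\gamma_0$. Then $\gamma_0+\cdots+\gamma_3=1$, and the equations become
$$uv=\varphi(y):=(y+\gamma_0)(y+\gamma_1)(y+\gamma_2),\qquad t=(u+v)^2+y .$$
They are symmetric in $\gamma_0,\gamma_1,\gamma_2$, while the plane model is symmetric in $\gamma_1,\gamma_2,\gamma_3$. So the fibration over the $t$-line depends only on the polynomial
$$\Delta(t)=\prod_{i=0}^3(t+\gamma_i)=t^4+t^3+\cdots .$$

Put $z=u+v$ and $u_1=u+z^3$. The generic fiber becomes
$$u_1^2+zu_1=(t+\gamma_3)z^4+\varphi'(t)z^2+\varphi(t).$$
Over the algebraic closure of $k(t)$ this is the Artin--Schreier curve $u_2^2+u_2=z_1+\Delta(t)/z_1^2$. Hence it is an elliptic curve with
$$j=1/\Delta(t).$$
The fiber $2\IV^*$ contributes at least 8 to the Euler number 12, and the poles of $j$ contribute at least 4. So the other singular fibers are exactly one fiber $\I_l$ over each root of $\Delta$ of multiplicity $l$.

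We can translate $t$ so that the blown-up fiber lies over $0$. Then
$$\Delta=t(t^3+t^2+at+b).$$
Numbering the roots so that $\gamma_3=0$, we obtain \eqref{eqE}. Thus the surface in Lemma \ref{plane} is some $S_{a,b}$.

\begin{theorem}\label{E6}
The Coble surfaces whose dual graph contains the graph of type $\tilde E_6$ are exactly the surfaces $S_{a,b}$. The groups $\Aut(S_{0,0})$ and $\Aut(S_{1,1})$ are finite. The other $S_{a,b}$ are pairwise non-isomorphic, have exactly one non-extremal fibration, and are described by the first three rows of Table {\rm\ref{T2}}.
\end{theorem}

\begin{proof}
For any $a,b$, the proper transform of the fiber $t=0$ is a disjoint union of smooth rational $(-4)$-curves and belongs to $|-2K|$. So $S_{a,b}$ is a Coble surface, and $n$ is the order of $\Delta$ at $0$.

To find the graph, number the roots so that $\gamma_0=0$ and use the plane model. By \eqref{cubic} we have $dt=d(x_1x_2)$. If $c_i\neq0$, the line $x_i=0$ gives a $(-1)$-curve meeting $C_i'$. It passes through the origin, which is a singular point of the fiber $t=0$. If $c_i=0$, we take $E_i$ instead. It also passes through a singular point of this fiber: for $i=1$ we have $dt=d(\xi\zeta)$ and $t|_{E_1}=\zeta^2$. The three 2-sections so chosen meet each other at most at the origin, and there transversally. On $S_{a,b}$ they become the required disjoint $(-2)$-curves $N_1,N_2,N_3$.

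The cubic $t^3+t^2+at+b$ has a multiple root exactly when $a=b$, and then it equals $(t+1)(t^2+a)$. This gives the singular fibers in Table \ref{T2}. It also shows that the fibration is extremal only for $S_{0,0}$, where $n=3$, and for $S_{1,1}$, where $n=1$. The two surfaces of type $\tilde E_6+\tilde A_2$ in \cite[\S6]{KK} contain the graph, have finite automorphism group, and have $n=3$ and $n=1$. So they are $S_{0,0}$ and $S_{1,1}$.

In the other cases, Theorem \ref{main1} and Proposition \ref{MMV} show that our fibration is the only non-extremal one. An isomorphism $S_{a,b}\to S_{a',b'}$ therefore preserves the fibration, its multiple fiber and its blown-up fiber. So it acts on the base by $t\mapsto\lambda t$. Comparing $j$-invariants gives $\lambda^4=\lambda^3=1$. Hence $\lambda=1$ and $(a,b)=(a',b')$.

It follows that $\Aut(S_{a,b})$ is the automorphism group of the generic fiber over $k(t)$. Since $j\ne0$, it is generated by the Mordell--Weil group and the involution exchanging $u$ and $v$, which acts on the Jacobian by $-1$. By \cite{OS}, the Mordell--Weil group is $\ZZ^2$ if the fibers have root lattice $E_6$, and is $\ZZ$ if they have root lattice $E_6\oplus A_1$.
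\end{proof}

\subsection{Type $\tilde D_6\oplus\tilde A_1$}

\begin{lemma}\label{jac}
Suppose that the dual graph of $S$ contains the graph of type $\tilde D_6\oplus\tilde A_1$. Then $S\cong S'_c$ for some $c\neq0$.
\end{lemma}

\begin{proof}
All vertices except possibly $\alpha$ are $(-2)$-curves. By Lemma \ref{half} with $N=C_6$, the divisor
$$F_0=C_1+C_2'+C_4'+C_5+2(C_2+C_3+C_4)$$
is half of a multiple fiber. The isotropic class $C_7+\alpha$ is orthogonal to $F_0$ and has degree 1 on $C_6$, so it equals $F_0$. There is no second multiple fiber. Hence $\alpha=2E+\frac12(B_1+B_2)$ for a $(-1)$-curve $E$. The only blown-up fiber is $2C_7+4E+B_1+B_2$, and so $n=2$.

Consider the two divisors of type $\III^*$
$$G=C_1+2C_2+3C_3+4C_4+2C_4'+3C_5+2C_6+C_7,\qquad G'=G-C_1+C_2'.$$
They satisfy $G\cdot G'=2$ and $G\cdot E=G'\cdot E=1$. They lie in the orthogonal complement of $\langle C_2,\dots,C_7,C_4'\rangle\cong E_7$ in $\CM(S)\cong E_{10}$. This complement is even, of signature $(1,2)$ and determinant 2.

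If $G$ is primitive, we can write the complement as $U\oplus A_1$ with a standard basis $G,f,v$. Then $G'=iG+2f+lv$ with $2i=l^2$, so $i$ and $l$ are even. Thus one of $G,G'$ is divisible by 2 in $\CM(S)$. By the symmetry of the graph we may assume that it is $G$. Since $G\cdot E=1$ and $B_1+B_2\sim-2K_S$, this means that $G\equiv B_1$ modulo $2\Pic(S)$.

Now consider the fibration defined by $G$. If it had a multiple fiber, then $B_1$ and $B_2$ would lie in one blown-up fiber of type $\I_2$ or $\III$. That fiber contains a $(-1)$-curve $E'$ with $E'\cdot B_1=1$ and $E'\cdot G=0$, which contradicts the congruence. So the fibration is Jacobian, $E$ is a section, and two irreducible singular fibers are blown up.

Suppose that it has a further reducible fiber, and let $C$ be a component of that fiber disjoint from $E$. Then $C\cdot(C_7+\alpha)=0$. So both $C$ and $C_6'$ lie in fibers of $|2F_0|$ other than the two found above. The total rank of the fibers is at most 8, so $C+C_6'$ is the support of a fiber. As $(C+C_6')\cdot C_6=1$, this would be a second multiple fiber. Hence the fibration $|G|$ is non-extremal, and in particular elliptic.

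Put the fiber $\III^*$ at $t=\infty$. By Tate's algorithm there is a Weierstrass equation with $a_1,a_2,a_3\in k$, $\deg a_4=1$ and $\deg a_6\le1$. If $a_1=0$, the discriminant is the constant $a_3^4$, which is impossible. So we can arrange that $a_1=1$, $a_2=a_3=0$ and $a_4=t$. Adding the same constant to $y$ and $t$, we remove the constant term of $a_6$. This gives \eqref{eqD}, with discriminant $t^2+ct$. There are two singular fibers at finite $t$, so $c\neq0$.
\end{proof}

\begin{theorem}\label{D6}
The Coble surfaces whose dual graph contains the graph of type $\tilde D_6\oplus\tilde A_1$ are exactly the surfaces $S'_c$ with $c\neq0$. They are pairwise non-isomorphic, have exactly one non-extremal fibration, and have automorphism group $D_\infty\times\ZZ/2\ZZ$.
\end{theorem}

\begin{proof}
Let $J$ be the elliptic surface \eqref{eqD}. Its singular fibers are of type $(\III^*,\I_1,\I_1)$. The two fibers $\I_1$ are singular at $(x,y,t)=(0,0,0)$ and $(0,c,c)$. So $S'_c$ is a Coble surface with $n=2$.

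Regard \eqref{eqD} as a pencil of plane cubics. Seven base points lie over the flex $(0:1:0)$. Denote their exceptional curves, in order, by $C_2,\dots,C_7,E$. The line $x=c$ and the line at infinity give the remaining components $C_1$ and $C_4'$ of the fiber $\III^*$. We take $E$ as the zero section. The other two base points lie on $x=c$ and give sections $\pm P$ meeting $C_1$. These have height $\frac12$, so $P$ generates the Mordell--Weil group $A_1^*\cong\ZZ$ \cite{OS}.

The proper transform $N\subset J$ of the line $x=0$ is a smooth rational curve with $N^2=0$. It passes through the singular points of both fibers $\I_1$, meets $C_2$, and is disjoint from $E$ and $\pm P$. Moreover
$$N\sim C_3+C_4'+2(C_4+C_5+C_6+C_7+E).$$
Its translate $N'$ by $P$ passes through the same two points, meets $C_6$, and is disjoint from $E$. Thus $N\cdot N'=2$. On $S'_c$ these two curves become disjoint $(-2)$-curves $C_2'$ and $C_6'$. Together with $\alpha=2E+\frac12(B_1+B_2)$, we obtain the required graph. Lemma \ref{jac} gives the converse.

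By Theorem \ref{main1} and Proposition \ref{MMV}, the fibration is the only non-extremal one. Since $j=1/(t^2+ct)$, an isomorphism $S'_c\to S'_{c'}$ forces $c=c'$, and it acts on the base trivially or by $t\mapsto t+c$. The automorphisms acting trivially on the base form the group $D_\infty$ generated by the translations and the inversion. The involution
$$(x,y,t)\longmapsto(x,\ y+x+c,\ t+c)$$
preserves $E$ and $P$, so it commutes with this group.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem {\rm\ref{main3}}]
Theorems \ref{E6} and \ref{D6} prove the assertions about Table \ref{T2} and the implication $(4)\Rightarrow(3)$. They also give $(4)\Rightarrow(1)$, since an automorphism preserving a fibration has spectral radius 1. The implication $(3)\Rightarrow(2)$ is trivial.

Assume (1) or (2). A translation by a non-torsion element of a Mordell--Weil group has infinite order on the Picard group of the generic fiber. So it acts on $\Pic(S)$ as a parabolic isometry fixing the fiber class. Two non-extremal fibrations would give two parabolic isometries with distinct fixed points. By the ping-pong lemma, suitable powers of them would generate a non-abelian free group containing hyperbolic elements. This contradicts both (1) and (2). Hence $S$ has at most one non-extremal fibration.

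Let $Y$ be an Enriques surface as in Theorem \ref{main1}. If $S$ has no non-extremal fibration, then neither has $Y$, and $\Aut(S)$ is finite by Propositions \ref{MMV} (1) and \ref{coble} (5). In this case $S$ belongs to one of the 9 types of \cite[Theorem 1.2]{KK}. If $S$ has exactly one, then so has $Y$. By Proposition \ref{MMV} (2), their common dual graph contains the graph of type $\tilde E_6$ or of type $\tilde D_6\oplus\tilde A_1$. Theorems \ref{E6} and \ref{D6} now give (4).
\end{proof}

\end{document}
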